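\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\title{Sharp diameter bounds for the fibres of collapsing Calabi-Yau metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{Setting}[thm]{Setting}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a uniform constant, the diameter of every fibre of a Calabi-Yau manifold collapsing onto a curve, with no restriction on the singular fibres. In particular, the rescaled diameters stay bounded exactly when all singular fibres lie at finite Weil-Petersson distance. Over a base of any dimension, if the fibration is equidimensional or the base has quotient singularities, the metrics degenerate at most polynomially in the collapsing parameter $t$, and all fibres have intrinsic diameter $O(\sqrt{t|\log t|})$. This rate is optimal.
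\end{abstract}

\section{Introduction}

When Ricci-flat K\"ahler metrics collapse along a holomorphic fibration, the fibres shrink to points. This paper concerns the rate at which they shrink, uniformly up to the singular fibres.

\begin{Setting}\label{Setting}
Let $X$ be a projective $n$-fold with a nowhere vanishing holomorphic $n$-form $\Omega$, scaled so that $\mu=i^{n^2}\Omega\wedge\overline\Omega$ is a probability measure. Let $\pi:X\to Y$ be a surjective morphism with connected fibres $X_y$ onto a normal projective variety of dimension $m$, with $0<m<n$, and put $k=n-m$. Let $S\subset Y$ consist of the singular points of $Y$ and the critical values of $\pi$. Fix K\"ahler forms $\omega_X$ and $\omega_Y$, not necessarily in rational classes, with $\int_{X_y}\omega_X^k=1$ for $y\notin S$. For $0<t\ll1$, let $\tilde\omega_t$ be the Calabi-Yau metric cohomologous to $\omega_t=t\omega_X+\pi^*\omega_Y$, and put $g=t^{-1}\tilde\omega_t$.
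\end{Setting}

We write $D(y)$ for the diameter of $X_y$ as a subset of $(X,g)$, and $D^{int}(y)\geq D(y)$ for the diameter measured with paths inside $X_y$. The positive constants $C,c,A$ are independent of $t$ and $y$ and may change from line to line. The symbol $\asymp$ denotes comparability up to such constants.

Y.~Li \cite{Li} proved the \textbf{uniform fibre diameter bound}
\begin{equation}\label{uniform}
D(y)\leq C
\end{equation}
when $m=1$ and all fibres are normal with at worst canonical singularities. By \cite{Licollapsing,Li}, this bound gives access to the geometry near the singular fibres. Under the same hypotheses, Guo, Phong, Song and Sturm \cite[Thm.~11.1]{GPSS} bounded the intrinsic diameters of the smooth fibres. For general fibrations, Sz\'ekelyhidi \cite{Sz} showed that the Gromov-Hausdorff limit of $(X,\tilde\omega_t)$ is homeomorphic to $Y$, which gives collapsing of the fibres but no rate.

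Our first result finds the order of $D(y)$ for every fibration over a curve. In a local coordinate $y$ centred at a point of $Y$, one has (see \cite{BJ} and section \ref{discs})
\begin{equation}\label{density}
\pi_*\mu\asymp |y|^{2\kappa-2}\,\big|\log|y|\big|^{\ell}\; i\,dy\wedge d\bar y,\qquad 0<\kappa\leq1,\quad \ell\in\{0,\dots,k\}.
\end{equation}
Let $S_\infty\subset S$ be the set of points with $\ell\geq1$. These are the points at infinite Weil-Petersson distance \cite{Wang}. With distances taken in a fixed projective embedding of $Y$, put
\[
\varrho(y)=\min\{\dist(y,S),\tfrac13\},\qquad \varrho_\infty(y)=\min\{\dist(y,S_\infty),\tfrac13\},
\]
where the distance to the empty set is infinite.

\begin{thm}\label{curvethm}
In Setting \ref{Setting} with $m=1$, for all $y\in Y$,
\[
C^{-1}\big|\log(t+\varrho_\infty(y))\big|^{1/2}\leq D(y)\leq C\big|\log(t+\varrho_\infty(y))\big|^{1/2}.
\]
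In particular, (\ref{uniform}) holds if and only if $S_\infty$ is empty.
\end{thm}

\begin{eg}
A fibre with canonical singularities has $\kappa=1$ and $\ell=0$, so we recover the theorem of \cite{Li}. On an elliptic K3 surface, $S_\infty$ is the set of poles of the $j$-invariant. Thus (\ref{uniform}) holds for the Kummer surface of $E\times E'$ fibred over $E/\pm1$, although it has four reducible non-reduced fibres. Canonical singularities are therefore necessary for (\ref{uniform}) only up to base change and birational modification, as in \cite{To15,Takayama}. For $I_1$ fibres the order $|\log t|^{1/2}$ was found by Gross and Wilson \cite{GW} through a gluing construction, which was extended to general elliptic K3 surfaces in \cite{CVZ}.
\end{eg}

Our second result allows a base of any dimension. Call $y\in Y$ \emph{tame} if $\dim X_y=k$, or if $Y$ is smooth or has a quotient singularity at $y$.

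\begin{thm}\label{generalthm}
In Setting \ref{Setting}, over any compact set of tame points,
\begin{gather}
C^{-1}(t+\varrho)^{A}\,\omega_t\leq\tilde\omega_t\leq C(t+\varrho)^{-A}\,\omega_t,\label{polynomial}\\
D^{int}(y)\leq C\big|\log(t+\varrho(y))\big|^{1/2}.\label{intrinsic}
\end{gather}
With $\varrho$ in place of $t+\varrho$, both estimates hold over all of $Y\setminus S$.
\end{thm}

If all points are tame, then every fibre has intrinsic $\tilde\omega_t$-diameter at most $C\sqrt{t|\log t|}$. This covers all smooth bases, and all Lagrangian fibrations, which are equidimensional \cite{Matsushita}. It also covers all bases with $m\leq2$, since $Y$ underlies a klt pair \cite{Ambro} and klt surface singularities are quotients. Theorem \ref{curvethm}, together with products with abelian varieties, shows that the rate is optimal for every $m$. The estimate (\ref{polynomial}) improves Tosatti's bounds \cite{To}, whose constants blow up doubly exponentially at $S$.

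The method also removes the restriction $m=1$ from the theorem of \cite{Li}.

\begin{thm}\label{canonicalthm}
In Setting \ref{Setting}, suppose that $Y$ is smooth, $\pi$ is flat, and all fibres are normal with at worst canonical singularities. Then (\ref{uniform}) holds.
\end{thm}

\begin{rmk}
The limit $t\to0$ of Theorem \ref{curvethm} matches the diameter estimate of Li and Tosatti \cite{LT} for the Ricci-flat metrics on the fibres. The restriction of $g$ to a fibre has no useful Ricci bound, so their estimate does not apply to it. For finite time singularities of the K\"ahler-Ricci flow, Jian and Song \cite{JS} recently derived polynomial metric bounds and a fibre diameter bound from a scalar curvature estimate. Their proof also uses holomorphic maps into the fibres.
\end{rmk}

\begin{rmk}
We do not treat fibres over points that are not tame. Near $S\setminus S_\infty$, we prove the uniform bound for $D$ but not for $D^{int}$.
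\end{rmk}

There are three main ingredients. The first is an isoperimetric inequality on algebraic curves. It bounds the fibrewise oscillation of the potential logarithmically, which leads to (\ref{polynomial}), and it then converts (\ref{polynomial}) into (\ref{intrinsic}). The second is a volume comparison at the scale of the largest fibre, where a ball and the union of the fibres meeting it have comparable volume. This develops the use of a critical ball in \cite{Li}, but needs no region in which $\tilde\omega_t\asymp\omega_t$. The third gives the lower bound: around a fibre that is too small, certain subharmonic functions would be nearly constant at some intermediate scale, and this is incompatible with $\ell\geq1$.

\section{From fibrewise potentials to pointwise estimates}

\subsection{Basic setup}

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\tilde\omega_t=\omega_t+dd^c\phi$ with $\sup\phi=0$. Balls $B(x,r)$, the distance $d_g$, volumes $\Vol=\int g^n$ and the Laplacian $\Delta=\Tr_g dd^c$ on $X$ all refer to $g$. The Calabi-Yau equation is $g^n=c_tt^{-m}\mu$, with a constant $c_t\asymp1$. Fix an embedding $X\subset\PP^N$ such that $\omega_X\leq\omega$, where $\omega=dd^c\log|Z|^2$ is the Fubini-Study form.

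We use three known estimates, from \cite{EGZ,DP}, \cite{To} and \cite{To09} respectively:
\begin{equation}\label{basic}
|\phi|\leq C,\qquad \pi^*\omega_Y\leq Ct\,g,\qquad \diam(X,g)\leq Ct^{-1/2}.
\end{equation}
Since $g$ is Ricci-flat, we have Bishop-Gromov comparison. We also have the mean value inequality, the weak Harnack inequality and the gradient estimate \cite{LS,SC,CY}, with constants depending only on $n$:
\begin{align}
\sup_{B(x,r)}v&\leq C\Big(\fint_{B(x,2r)}v_++Kr^2\Big)&&\text{if }\Delta v\geq-K\text{ on }B(x,2r),\label{MV}\\
\fint_{B(x,r)}v&\leq C\Big(\inf_{B(x,r)}v+Kr^2\Big)&&\text{if }v\geq0,\ \Delta v\leq K\text{ on }B(x,4r),\label{WH}\\
\sup_{B(x,r)}|\nabla v|&\leq Cr^{-1}\sup_{B(x,2r)}|v|&&\text{if }\Delta v=0\text{ on }B(x,2r).\label{grad}
\end{align}
Here $K\geq0$, and the first two apply to semicontinuous sub- and supersolutions.

By the \L ojasiewicz inequality, a positive semialgebraic function on $X\setminus\pi^{-1}(S)$ that is locally bounded away from zero is at least $c\varrho^A$. Apply this to the $m$-th singular value of $d\pi$, measured in Fubini-Study metrics. Over $Y\setminus S$ we get
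\begin{equation}\label{Loj}
\omega_X^k\wedge\pi^*\omega_Y^m\geq c\varrho^A\mu,\qquad \pi_*\mu\leq C\varrho^{-A}\omega_Y^m,\qquad \pi_*(\omega_X^{k+1})\leq C\varrho^{-A}\omega_Y.
\end{equation}
Put $\lambda=|\log\varrho|\geq1$. For small $\alpha>0$ the function $\varrho^{-\alpha}$ is $\mu$-integrable on $X$. Also $\mu(B(x,2))\geq ct^n$, by (\ref{basic}) and Bishop-Gromov. Hence Jensen's inequality gives, for every $x\in X$,
\begin{equation}\label{Jensen}
\fint_{B(x,2)}\lambda\leq\alpha^{-1}\log\fint_{B(x,2)}\varrho^{-\alpha}\leq C|\log t|.
\end{equation}

\subsection{Length and area on algebraic curves}

This subsection is independent of the fibration. Let $\Gamma$ be a connected compact Riemann surface with a nonconstant holomorphic map to $\PP^N$. Lengths, areas and gradients refer to the pullback of $\omega$, whose total area is an integer $d$. Constants depend only on $N$ and $d$. Write $\|W\|=\dist(W,\mathbb Z)$.

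If an open subset of $\Gamma$ has area $W$ and smooth boundary of length $L$, then
\begin{equation}\label{iso}
\|W\|\leq CL^2.
\end{equation}
Indeed, we may assume $L$ is small. A boundary circle of length $L_i$ then bounds a cone in $\PP^N$ of area at most $CL_i^2$. Attaching these cones gives an integral cycle, on which $\omega$ has integer period. By approximation, (\ref{iso}) extends to sets of finite perimeter.

The first consequence is a length-area estimate, in the spirit of the Brezis-Gallouet inequality \cite{BG}.

\begin{lem}\label{curvediam}
Let $0<\epsilon\leq\frac12$, and let $\gamma$ be a smooth $(1,1)$-form on $\Gamma$ with $0\leq\gamma\leq\epsilon^{-2}\omega$ and $\int_\Gamma\gamma\leq d$. Then $\diam(\Gamma,\gamma)\leq C|\log\epsilon|^{1/2}$.
\end{lem}

\begin{proof}
Let $f$ be the $\gamma$-distance from a point, so that $|\nabla f|^2\leq C\gamma/\omega$. For $0<s<\max f$, let $W(s)$ and $W_\gamma(s)$ be the $\omega$-area and the $\gamma$-area of $\{f<s\}$, and let $L(s)$ be the length of $\{f=s\}$. The function $W$ is strictly increasing. By the coarea formula, for almost every $s$,
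\[
W'\geq c\int_{\{f=s\}}|\nabla f|^{-1},\qquad W_\gamma'\geq c\int_{\{f=s\}}|\nabla f|.
\]
Hence $L\leq C\epsilon^{-1}W'$, and $L^2\leq CW'W_\gamma'$ by Cauchy-Schwarz.

We combine each of these with (\ref{iso}). The first gives $1\leq C\epsilon^{-1}\|W\|^{-1/2}W'$, so the set of $s$ with $\|W(s)\|\leq\epsilon^2$ has measure at most
\[
C\epsilon^{-1}\int_{\{0\leq W\leq d,\ \|W\|\leq\epsilon^2\}}\|W\|^{-1/2}\,dW\leq C.
\]
The second gives $1\leq C(W'/\|W\|)^{1/2}(W_\gamma')^{1/2}$, so the remaining set has measure at most
\[
C\Big(\int_{\{0\leq W\leq d,\ \|W\|>\epsilon^2\}}\frac{dW}{\|W\|}\Big)^{1/2}\Big(\int_\Gamma\gamma\Big)^{1/2}\leq C|\log\epsilon|^{1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{curvemean}
Suppose $\Gamma\subset\PP^N$ is embedded, with second fundamental form bounded by $\epsilon^{-1}$, where $0<\epsilon\leq\frac12$. If $u$ is smooth, $\omega+dd^cu\geq0$ and $\max u=0$, then $\int_\Gamma u\,\omega\geq-C|\log\epsilon|$.
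\end{lem}

\begin{proof}
For $0<s<\osc u$, let $W(s)$ be the area of $\{u>-s\}$. At regular values, let $L(s)$ be the length of its boundary. By Stokes' theorem,
\[
\int_{\{u=-s\}}|\nabla u|=-C\int_{\{u>-s\}}dd^cu\leq CW.
\]
The coarea formula and Cauchy-Schwarz then give $L^2\leq CWW'$.

We claim that $L\geq c\epsilon$ whenever $\frac12\leq W\leq d-\frac12$. Each intrinsic ball of radius $c\epsilon$ in $\Gamma$ lies in a graph of bounded slope over a Euclidean disc. So if $L<c\epsilon$, a boundary circle of length $L_i$ bounds a disc in $\Gamma$ of area at most $CL_i^2$. Two such discs cannot cover $\Gamma$, so they are disjoint or nested. The complement of their union is therefore connected, and lies on one side of $\{u=-s\}$. Thus $\min(W,d-W)\leq CL^2<\frac12$, which proves the claim.

The claim and (\ref{iso}) give $W(d-W)/L^2\leq C/(\|W\|+\epsilon^2)$ in all cases. Therefore
\[
-\int_\Gamma u\,\omega=\int(d-W)\,ds\leq C\int\frac{W(d-W)}{L^2}W'\,ds\leq C\int_0^d\frac{dW}{\|W\|+\epsilon^2}\leq C|\log\epsilon|.\qedhere
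\]
\end{proof}

\subsection{Fibrewise oscillation}

We return to Setting \ref{Setting}. Following \cite{Tian,Li}, we use linear projections. Let $P\subset\PP^N$ be a linear subspace of codimension $k+1$, and let $p:\PP^N\setminus P\to\PP^k$ be the orthogonal projection from $P$. Then
\begin{equation}\label{chi}
\omega=p^*\omega_{\PP^k}+dd^c\chi,\qquad \chi=-2\log\dist(\cdot,P)\geq0,
\end{equation}
where $\dist$ is the chordal distance. For one-parameter families, the next estimate appears in \cite[Prop.~3.2]{Cao}; see also \cite{LiSkoda}.

\begin{lem}\label{supmean}
If $y\notin S$ and $u$ is $\omega$-psh on $X_y$ with $\sup u=0$, then $\int_{X_y}u\,\omega^k\geq-C\lambda(y)$.
\end{lem}

\begin{proof}
By regularisation we may assume $u$ is smooth. Let $u(x_0)=0$. Consider linear subspaces $P\subset Q$ of codimensions $k+1$ and $k-1$, such that $Q$ contains $x_0$ and is transverse to $X_y$, and $P$ misses $X_y$. By Bertini's theorem such pairs exist, and $\Gamma=Q\cap X_y$ is a smooth connected curve of degree $d=\deg X_y$. Put
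\[
\epsilon=\min\Big\{\tfrac12,\ \dist(P,X_y),\ \big(\max|\mathrm{II}_\Gamma|\big)^{-1}\Big\}.
\]
The supremum of $\epsilon$ over all pairs is a semialgebraic function of $x_0\in X\setminus\pi^{-1}(S)$. It is locally bounded away from zero, because a pair can be moved by a small unitary transformation to serve for nearby points. So we can choose the pair with $|\log\epsilon|\leq C\lambda$. Then $0\leq\chi\leq C\lambda$ on $X_y$.

Write $\omega'=p^*\omega_{\PP^k}$. For $Z=\Gamma$ or $Z=X_y$, and $j=\dim Z$, integration by parts gives
\begin{equation}\label{CLN}
\Big|\int_Zu\,(\omega^j-\omega'^j)\Big|=\Big|\sum_{i=0}^{j-1}\int_Z\chi\,\big((\omega+dd^cu)-\omega\big)\wedge\omega^i\wedge\omega'^{\,j-1-i}\Big|\leq C\lambda.
\end{equation}
The function $U(z)=d^{-1}\sum_{x\in X_y\cap p^{-1}(z)}(u+\chi)(x)$, with points counted with multiplicity, is $\omega_{\PP^k}$-psh. The curve $\Gamma$ is the preimage of a line. By Lemma \ref{curvemean} and (\ref{CLN}), the average of $U$ on this line is at least $-C\lambda$. Hence $\sup U\geq-C\lambda$. On the fixed manifold $\PP^k$, this implies that the average of $U$ is at least $-C\lambda$. So $\int_{X_y}u\,\omega'^k\geq-C\lambda$, and (\ref{CLN}) finishes the proof.
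\end{proof}

We need two results of Di Nezza, Guedj and Guenancia \cite[Prop.~B, Thm.~A]{DGG}.
\begin{enumerate}
\item If $M\subset\PP^N$ is a submanifold of dimension $k$ and degree $d$, and $u$ is $\omega$-psh on $M$ with $\sup u=0$, then
\[
\int_Me^{-u/(kd)}\omega^k\leq(4k)^kd\,\exp\Big(-\frac1{kd}\int_Mu\,\omega^k\Big).
\]
\item Let $(M,\theta)$ be a compact K\"ahler $k$-fold and $\nu$ a probability measure, with $\int e^{-\alpha(u-\sup u)}d\nu\leq K$ for all $\theta$-psh $u$. Then a $\theta$-psh solution of $(\theta+dd^c\psi)^k=(\int_M\theta^k)\,\nu$ satisfies $\osc\psi\leq C(k,\alpha,K)$.
\end{enumerate}

\begin{prop}\label{oscillation}
For $y\notin S$ we have $\osc_{X_y}\phi\leq Ct\lambda(y)$.
\end{prop}

\begin{proof}
Let $\sigma_y=g^k|_{X_y}$, a probability measure. By (\ref{basic}) and (\ref{Loj}),
\[
\frac{\sigma_y}{\omega_X^k}=\frac{g^k\wedge\pi^*\omega_Y^m}{\omega_X^k\wedge\pi^*\omega_Y^m}\leq\frac{Ct^mg^n}{\varrho^A\mu}\leq e^{C\lambda}.
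\]
As in \cite{LiSkoda}, we rescale the class by the logarithm, and put $\theta=\lambda^{-1}\omega_X|_{X_y}$. If $u$ is $\theta$-psh with $\sup u=0$, then $\lambda u$ is $\omega$-psh. With $\alpha=1/(kd)$, Jensen's inequality, item 1 and Lemma \ref{supmean} give
\[
\int e^{-\alpha u}d\sigma_y\leq\Big(\int e^{-\alpha\lambda u}d\sigma_y\Big)^{1/\lambda}\leq C.
\]
Now apply item 2 to $\psi=\phi/(t\lambda)$ and $\nu=\sigma_y$.
\end{proof}

\subsection{The potential near a singular fibre}

The next step replaces $\lambda$ by $|\log t|$, by comparing the potential with a psh function on the base.

\begin{prop}\label{comparison}
Every tame point $y_0$ has a neighbourhood $V$, independent of $t$, such that $\pi^{-1}(V)$ carries a continuous function $w=w_t$ with
\[
dd^cw\geq\omega_X-g,\qquad |w|\leq C|\log t|.
\]
If $\dim X_{y_0}=k$, we can arrange that $0\leq w\leq C|\log(t+\varrho)|$.
\end{prop}

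\begin{proof}
Take a small connected neighbourhood $V$, which we shrink finitely many times below. Write $\omega_Y=dd^cv$ on $V$, and put $\varphi=\phi+v\circ\pi$. Then $\varphi$ is uniformly bounded and $dd^c\varphi=t(g-\omega_X)$. We shall take
\[
w=t^{-1}(\Psi\circ\pi-\varphi)
\]
with $\Psi$ continuous and psh on $V$. The inequality $dd^cw\geq\omega_X-g$ is then automatic, and in particular $\Delta w\geq-n$.

If $\dim X_{y_0}=k$, choose the centre $P$ in (\ref{chi}) disjoint from $\pi^{-1}(\overline V)$, and put $h=1$. Otherwise choose $P$ generically, so that $\dim(P\cap X)=m-1$. In this case let $h\not\equiv0$ be a regular function near $y_0$ that vanishes on $\pi(P\cap X)$, with $|h|\leq1$ on $V$. In both cases the \L ojasiewicz inequality gives $\chi\leq C-A\log|h\circ\pi|$ over $V$. Fix this $A$, and define on $V^*=V\setminus\{h=0\}$
\[
\Psi_0(y)=\max_{X_y}(\varphi+t\chi)+At\log|h(y)|.
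\]
Then
\begin{equation}\label{Psi0}
\max_{X_y}\varphi+At\log|h(y)|\leq\Psi_0(y)\leq\max_{X_y}\varphi+Ct.
\end{equation}

We claim that $\Psi_0$ is psh. The map $(\pi,p):\pi^{-1}(V^*)\to V^*\times\PP^k$ is proper and finite, and its target is normal and connected of dimension $n$. It is therefore an open branched covering. Let $\Theta(y,z)$ be the maximum of $\varphi+t\chi$ over the preimage of $(y,z)$. This function is continuous. Since $dd^c(\varphi+t\chi)\geq-t\,p^*\omega_{\PP^k}$, it is $t\omega_{\PP^k}$-psh away from the branch and singular loci, and hence everywhere. So each $\Theta(\cdot,z)$ is psh, and so is the continuous function $\max_z\Theta(\cdot,z)$. This proves the claim. Being bounded above, $\Psi_0$ extends to a psh function on $V$.

\emph{Case 1: $\dim X_{y_0}=k$.} Take $\Psi=\Psi_0$. By (\ref{Psi0}) and Proposition \ref{oscillation}, $0\leq w\leq C\lambda$. By (\ref{basic}), balls of radius $2$ centred over a smaller neighbourhood lie over $V$. On that neighbourhood (\ref{MV}) and (\ref{Jensen}) give $w\leq C|\log t|$. Together these bounds give $w\leq C|\log(t+\varrho)|$.

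\emph{Case 2: $V=\mathbb B/G$, for a ball $\mathbb B\subset\C^m$ and a finite group $G\subset U(m)$.} The pullback of $\Psi_0$ to $\mathbb B$ is psh, and is uniformly bounded in $L^1$ by (\ref{Psi0}). Let $\Psi$ be its convolution with a radial mollifier of radius $\delta$. This is $G$-invariant, so it descends to the quotient. On a smaller ball,
\[
0\leq\Psi-\Psi_0\leq C(1+|\log|h||),\qquad \|\Psi-\Psi_0\|_{L^1}\leq C\delta^2,\qquad |\nabla\Psi|\leq C\delta^{-2m-1}.
\]
For small $\tau>0$, use (\ref{Loj}) on $\{\varrho\geq\tau\}$, and use Cauchy-Schwarz on $\{\varrho<\tau\}$, whose $\mu$-measure is at most $C\tau^\alpha$. This gives
\[
\int_{\pi^{-1}(V)}(\Psi-\Psi_0)\circ\pi\;d\mu\leq C\tau^{-A}\delta^2+C\tau^{\alpha/2}.
\]
Choose $\tau$ and then $\delta$ to be fixed powers of $t$, so that the right side is at most $Ct^{n+1}$. By (\ref{Psi0}) and Proposition \ref{oscillation}, $w\leq t^{-1}(\Psi-\Psi_0)\circ\pi+C\lambda$ almost everywhere. Since $\mu(B(x,2))\geq ct^n$, we obtain $w\leq C|\log t|$ from (\ref{MV}) and (\ref{Jensen}), as before.

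For the lower bound, note that $\pi$ is H\"older continuous from $(\pi^{-1}(V),\omega_X)$ to the flat quotient $\mathbb B/G$, by the \L ojasiewicz inequality. So if $r$ is a large fixed power of $t$, then $\Psi\circ\pi$ oscillates by at most $t$ on each coordinate ball $B_r$ of radius $r$ in a fixed atlas of $X$. Let $x$ be the centre of $B_r$. The submean inequality for the $t\omega_X$-psh function $\varphi$, together with (\ref{Psi0}), gives
\[
\varphi(x)\leq\fint_{B_r}\varphi+Ct\leq\Psi(\pi(x))+Ct+Ct\fint_{B_r}\big|\log|h\circ\pi|\big|,
\]
with Euclidean averages. A small negative power of $|h\circ\pi|$ is integrable, so the last average is at most $C|\log r|$ by Jensen's inequality. Thus $w\geq-C|\log t|$.
\end{proof}

\subsection{Polynomial equivalence}

We now prove the pointwise estimates in Theorem \ref{generalthm}, by the maximum principle argument of \cite{To,Licollapsing}.

\begin{proof}[Proof of (\ref{polynomial})]
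Put $T=\Tr_g\omega_X$. The Chern-Lu inequality gives $\Delta\log T\geq-(C_0-1)T$, with $C_0\geq1$ depending only on $\omega_X$.

First we work over $Y\setminus S$. Let $\underline\phi(y)=\int_{X_y}\phi\,\omega_X^k$. Pushing forward $\tilde\omega_t\wedge\omega_X^k\geq0$ gives $dd^c\underline\phi\geq-\omega_Y-t\pi_*(\omega_X^{k+1})$. By (\ref{basic}), (\ref{Loj}) and Proposition \ref{oscillation}, the function $w'=t^{-1}(\underline\phi\circ\pi-\phi)$ satisfies
\[
\Delta w'\geq T-C\varrho^{-A},\qquad |w'|\leq C\lambda.
\]
Let $H$ be the sum of the squared Fubini-Study norms of homogeneous polynomials of a common degree that cut out $S$. Then $c\varrho^A\leq H\leq C\varrho^2$ and $\Delta\log H\geq-C$. For $K>0$, the function $\log T+C_0w'+K\log H$ attains its maximum over $Y\setminus S$. At the maximum point, $T\leq C\varrho^{-A}+CK$. For a large fixed $K$, the maximum value is therefore uniformly bounded above. Hence
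\begin{equation}\label{T1}
T\leq C\varrho^{-A}.
\end{equation}

Next let $y_0$ be tame, and take $V$ and $w$ from Proposition \ref{comparison}. The maximum principle for $\log T-C_0\phi/t$ on $X$ gives the rough bound $\log T\leq C/t$. Embed $V$ in a Euclidean space, and take neighbourhoods $V''\Subset V'\Subset V$ of $y_0$. For $y_1\in V''$, consider on $\pi^{-1}(\overline{V'})$
\[
Q=\log T+C_0w-Kt^{-1}|\pi-y_1|^2.
\]
For a large fixed $K$, the rough bound gives $Q\leq0$ over $\partial V'$. At an interior maximum, $w$ is touched from above by a smooth function. That function inherits the inequality $dd^c\geq\omega_X-g$ at the point of contact. Moreover $t^{-1}\Delta|\pi-y_1|^2\leq C$ by (\ref{basic}). So $T\leq C$ at such a point. In either case $Q\leq C|\log t|$. Restricting to $X_{y_1}$, we find $T\leq t^{-A}$ over $V''$.

Together with (\ref{T1}) and (\ref{basic}), this gives $\omega_t\leq C(t+\varrho)^{-A}\tilde\omega_t$ over any compact set of tame points. By (\ref{Loj}),
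\[
\omega_t^n\geq c(t^n+t^k\varrho^A)\mu\geq c(t^m+\varrho^A)\tilde\omega_t^n.
\]
Simultaneous diagonalisation now gives the upper bound in (\ref{polynomial}). Using only (\ref{T1}) gives the version over $Y\setminus S$.
\end{proof}

\section{Diameter estimates}

\subsection{The intrinsic bound}

\begin{proof}[End of the proof of Theorem \ref{generalthm}]
The fibres are cut out in $\PP^N$ by equations of bounded degree. By B\'ezout's theorem, the number and the degrees of their irreducible components are bounded. Let $x,x'$ lie on a component $Z$. Cutting $Z$ with $\dim Z-1$ general hyperplanes through $x$ and $x'$ gives a curve of degree at most $\deg Z$. This curve is connected, as is every section of an irreducible projective variety $Z$ by a linear space of codimension less than $\dim Z$ \cite[Thm.~2.1]{FL}. Since $X_y$ is connected, any two of its points are joined by a chain of boundedly many irreducible curves in $X_y$, each of bounded degree.

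On the normalisation $\Gamma$ of such a curve, $\int_\Gamma g=\int_\Gamma\omega_X\leq\int_\Gamma\omega$. Also $g\leq C(t+\varrho(y))^{-A}\omega$ on $\Gamma$, by (\ref{polynomial}). Lemma \ref{curvediam} now gives (\ref{intrinsic}). The version over $Y\setminus S$ follows in the same way.
\end{proof}

\subsection{Fibre averages of Lipschitz functions}

A fibre over $y\notin S$ carries two probability measures. One is $\sigma_y=g^k|_{X_y}$. The other is its Calabi-Yau measure $\mu_y$, obtained by disintegrating $\mu$ along $\pi$. Write $\sigma_y=J\mu_y$.

For $x\in X_y$, identify $T_yY$ with the $g$-orthogonal complement of $T_xX_y$. This gives a positive $(1,1)$-form $q_x$ on $T_yY$. Define a metric on $Y\setminus S$ by $\eta=\int_{X_y}q_x\,d\sigma_y(x)$. Splitting $g^n$ into its horizontal and vertical parts gives
\begin{equation}\label{Jq}
\binom nmJ(x)\,q_x^m=\pi_*(g^n)=c_tt^{-m}\pi_*\mu.
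\end{equation}
In the next two lemmas, $f$ is a $1$-Lipschitz function on $(X,g)$, and $\bar f(y)=\int_{X_y}f\,d\sigma_y$.

\begin{lem}\label{horizontal}
The function $\bar f$ is $1$-Lipschitz for the length metric of $\eta$ on $Y\setminus S$.
\end{lem}

\begin{proof}
Since $g$ is closed, horizontal transport along a path in $Y\setminus S$ preserves the fibrewise symplectic forms, and hence the measures $\sigma_y$. So the change in $\bar f$ along the path is at most the average length of its horizontal lifts. By Cauchy-Schwarz, this is at most its $\eta$-length.
\end{proof}

\begin{lem}\label{vertical}
Fix a projective manifold $\hat X$ with a birational morphism to $X$ that is an isomorphism over $Y\setminus S$, and a K\"ahler form $\hat\omega$ on $\hat X$. Let $y\notin S$. Suppose that $X_y$ contains a unit coordinate ball on which $\hat\omega$ and $\mu_y$ are at least $c$ times the Euclidean metric and measure. Then, with $C$ depending on $c$,
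\[
\int_{X_y}|f-\bar f(y)|\,d\mu_y\leq C\Big(1+\sup_{X_y}J\Big).
\]
\end{lem}

\begin{proof}
Let $\omega_y\in[\omega_X|_{X_y}]$ be the Ricci-flat metric, so that $\omega_y^k=\mu_y$. We first bound its diameter, following \cite{RZ,LT}. Let $u$ be the $\omega_y$-distance from any point, and let $s$ be the Euclidean mean of $u$ on the ball. The Euclidean Dirichlet energy of $u$ on the ball is at most $C\int_{X_y}\omega_y\wedge\hat\omega^{k-1}$, which does not depend on $y$. By the Poincar\'e inequality, $\mu_y\{|u-s|<C_1\}\geq C_1^{-1}$ for a uniform $C_1$. If $s>C_1$, Bishop-Gromov bounds this measure by $1-(\frac{s-C_1}{s+C_1})^{2k}$. Hence $s\leq C$. As the point was arbitrary, the triangle inequality gives $\diam(X_y,\omega_y)\leq2C$.

The first nonzero eigenvalue of $\omega_y$ is therefore uniformly bounded below \cite{LY}. Moreover
\[
\int_{X_y}|df|_{\omega_y}^2\,d\mu_y\leq C\int_{X_y}g\wedge\omega_y^{k-1}=C.
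\]
So $\int|f-f_y|\,d\mu_y\leq C$, where $f_y=\int f\,d\mu_y$. Finally, $|\bar f(y)-f_y|\leq\int|f-f_y|J\,d\mu_y\leq C\sup J$.
\end{proof}

From now on $\pi$ is flat. It is then open as well as proper, so $D(y)$ is continuous in $y$ for fixed $t$. The comparison at the scale of the largest fibre is simplest when the fibres are canonical.

\begin{proof}[Proof of Theorem \ref{canonicalthm}]
We use a theorem of Reiser \cite{Reiser}. If a flat morphism of smooth real varieties has reduced geometric fibres with rational singularities, then it pushes compactly supported measures with continuous density to measures with continuous density. Canonical singularities are rational, so this applies to $\pi$ by restriction of scalars. It gives $\pi_*\mu\leq C\omega_Y^m$, and consequently $\mu_y\geq c\,\omega_X^k$. Every fibre is reduced, so it contains a point where $\pi$ is a submersion. By compactness of $Y$, Lemma \ref{vertical} applies uniformly, with $\hat X=X$.

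By (\ref{basic}), $q_x\geq ct^{-1}\omega_Y$. Then (\ref{Jq}) gives $J\leq C$ and $Jq_x\leq Ct^{-1}\omega_Y$, whence $\eta\leq Ct^{-1}\omega_Y$. Removing $S$ from the manifold $Y$ does not change distances. So by Lemma \ref{horizontal}, $\bar f$ extends to a $C$-Lipschitz function on $(Y,t^{-1}\omega_Y)$. Hence $u=f-\bar f\circ\pi$ is $C$-Lipschitz on $(X,g)$, and $\int|u|\,d\mu_y\leq C$ for $y\notin S$.

Let $D=\max_YD(y)$, realised by points $x_1,x_2$ on one fibre, and take $f=d_g(x_1,\cdot)$. Then $u(x_2)-u(x_1)=D$. So $|u|\geq D/4$ on $B=B(x_i,cD)$, for some $i$ and a uniform $c<1$. The set $U=\pi^{-1}(\pi(B))$ lies in $B(x_i,2D)$, so $\mu(U)\leq C\mu(B)$ by Bishop-Gromov. Therefore
\[
\tfrac14D\,\mu(B)\leq\int_U|u|\,d\mu\leq C\mu(U)\leq C\mu(B).\qedhere
\]
\end{proof}

\subsection{Balls and discs}\label{discs}

For the rest of the paper $m=1$, so every point is tame. Fix a closed coordinate disc $\{|y|\leq1\}\subset Y$ that meets $S$ at most in its centre. Finitely many discs of the form $\{|y|\leq\frac18\}$ cover $Y$. By continuity, it suffices to prove Theorem \ref{curvethm} at points $y_0$ with $0<|y_0|\leq\frac18$.

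We recall the local description of the measures from \cite{BJ}. Let $\hat X\to X$ be a log resolution of $X_0$ that is an isomorphism elsewhere. Over the disc, write $\operatorname{div}(y)=\sum b_iE_i$ and $\operatorname{div}(\Omega)=\sum a_iE_i$. Put $\kappa=\min_i(a_i+1)/b_i$, and let $\ell+1$ be the largest number of divisors that attain this minimum and have a common point. Integration in polar coordinates gives (\ref{density}) for $0<|y|\leq\frac12$. Near a general common point of $\ell+1$ such divisors, there are coordinates with $y=z_0^{b_0}\cdots z_\ell^{b_\ell}$. There
\begin{equation}\label{chart}
\mu_y\asymp\big|\log|y|\big|^{-\ell}\prod_{j=1}^{\ell}\frac{i\,dz_j\wedge d\bar z_j}{|z_j|^2}\prod_{j=\ell+1}^{k}i\,dz_j\wedge d\bar z_j.
\end{equation}

Fix $x\in X_{y_0}$. Put $\zeta=y-y_0$, regarded also as a function on the preimage of the disc. Put $a(r)=t^{-1}r^{2\kappa-2}|\log r|^\ell$, which is nonincreasing for $0<r\leq\frac12$. By (\ref{Jq}), $\eta=Jq_x=\frac1n\pi_*(g^n)$, so
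\[
\eta\asymp a(|y|)\,i\,dy\wedge d\bar y,\qquad J\asymp a(|y|)\,|\nabla\zeta|^2.
\]
For a set $E$ in the disc with Lebesgue area $|E|$, integration along the fibres gives
\begin{equation}\label{fibreint}
\Vol(\pi^{-1}E)=n\,\eta(E),\qquad\int_{\pi^{-1}E}|\nabla\zeta|^2g^n=c(n)\,|E|.
\end{equation}
For $\rho\leq\frac18$, let $\mathcal A(\rho)$ be the $\eta$-area of $\{|\zeta|<\rho\}$. Treating $\rho\leq|y_0|/2$ and $\rho>|y_0|/2$ separately, one finds
\begin{equation}\label{area}
\mathcal A(\rho)\asymp\rho^2a(|y_0|+\rho),\qquad c\Big(\frac{\rho'}{\rho}\Big)^{\kappa}\leq\frac{\mathcal A(\rho')}{\mathcal A(\rho)}\leq C\Big(\frac{\rho'}{\rho}\Big)^2\quad(\rho\leq\rho').
\end{equation}
In the same way, any two points of $\{|\zeta|<\rho,\ y\neq0\}$ are joined by a path avoiding $y=0$, of $\eta$-length at most $C\mathcal A(\rho)^{1/2}$. By Lemma \ref{horizontal},
\begin{equation}\label{oscfbar}
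\osc_{\{|\zeta|<\rho,\ y\neq0\}}\bar f\leq C\mathcal A(\rho)^{1/2}.
\end{equation}

By (\ref{basic}), there is a radius $R_*=c\,t^{-1/2}$ such that $B(x,R_*)$ lies over $\{|\zeta|<\frac18\}$. For $r\leq R_*$ put
\[
M(r)=\sup_{B(x,r)}|\zeta|,\qquad V(r)=\Vol B(x,r).
\]
Then $V(r)\leq n\mathcal A(M(r))$. The next lemma reverses this inequality at scales larger than the fibres. It serves as a Schwarz lemma for the singular metric $\eta$.

\begin{lem}\label{balls}
Let $0<R\leq t^{-1/4}$. Suppose that for $R\leq r\leq R_*$, every fibre meeting $B(x,r)$ has $D(y)\leq C_1r$. Then $V(R)\asymp\mathcal A(M(R))\asymp R^2$, with constants depending on $C_1$.
\end{lem}

\begin{proof}
Let $R\leq r\leq R_*$ and $E=\pi(B(x,r))$. Then $\pi^{-1}E\subset B(x,(1+C_1)r)$, so $\eta(E)\leq CV(r)$ by Bishop-Gromov. The function $|\nabla\zeta|^2$ is subharmonic by the Bochner formula. Hence (\ref{MV}), (\ref{fibreint}) and (\ref{area}) give
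\[
\sup_{B(x,r/2)}|\nabla\zeta|^2\leq\frac{C|E|}{\eta(E)}\leq\frac{C}{a(|y_0|+M(r))}\leq\frac{CM(r)^2}{\mathcal A(M(r))}.
\]
Put $\theta(r)=\mathcal A(M(r))^{1/2}/r$. Since $\zeta(x)=0$, we get $M(r/2)\leq CM(r)/\theta(r)$. By (\ref{area}), this implies
\[
\theta(r/2)\leq C\theta(r)^{1-\kappa/2}.
\]
On $[R_*/2,R_*]$ we have $\theta\leq C$, because $\mathcal A\leq Ct^{-1}$. As $0<1-\kappa/2<1$, iteration gives $\theta(R)\leq C$. Thus $V(R)\leq n\mathcal A(M(R))\leq CR^2$.

For the other direction, choose $\rho$ with $\mathcal A(\rho)=R^2$, and take $f=d_g(x,\cdot)$. We have $\bar f(y_0)\leq C_1R$. By (\ref{oscfbar}), every fibre over $\{|\zeta|<\rho,\ y\neq0\}$ meets $B(x,CR)$. By hypothesis, it then lies in $B(x,C'R)$. So $V(C'R)\geq nR^2$, and Bishop-Gromov gives $V(R)\geq cR^2$.
\end{proof}

\subsection{The upper bound over a curve}

\begin{proof}[Proof of the upper bound in Theorem \ref{curvethm}]
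If the centre of the disc lies in $S_\infty$ or outside $S$, then $\varrho\asymp\varrho_\infty$ on the disc, and Theorem \ref{generalthm} gives the result. So assume $\ell=0$. We must bound $D=\max_{|y|\leq1/2}D(y)$. By (\ref{chart}), Lemma \ref{vertical} applies uniformly for $0<|y|\leq\frac12$.

Theorem \ref{generalthm} gives $D\leq C|\log t|^{1/2}$, and $D(y)\leq C$ for $\frac18\leq|y|\leq\frac12$. We may therefore assume that there are $x_1,x_2\in X_{y_0}$, with $0<|y_0|\leq\frac18$, such that $d_g(x_1,x_2)\geq D/2$. Apply Lemma \ref{balls} at $x=x_1$ with $R=6D$, and write $M=M(6D)$. Using also (\ref{grad}), we get
\[
V(6D)\asymp\mathcal A(M)\asymp D^2,\qquad|\nabla\zeta|\leq CM/D\ \text{ on }B(x_1,3D).
\]

Let $f=d_g(x_1,\cdot)$ and $B_i=B(x_i,\epsilon D)$, with $\epsilon$ small. On $B_1\cup B_2$ we have $|\zeta|\leq C\epsilon M$. By (\ref{area}) and (\ref{oscfbar}), the oscillation of $\bar f\circ\pi$ on $(B_1\cup B_2)\setminus X_0$ is at most $C\epsilon^{\kappa/2}D$. Fix $\epsilon$ so that $2\epsilon+C\epsilon^{\kappa/2}\leq\frac14$. Then $u=f-\bar f\circ\pi$ satisfies
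\begin{equation}\label{gap}
u(x_2')-u(x_1')\geq D/4\qquad\text{for all }x_i'\in B_i\setminus X_0.
\end{equation}

By Bishop-Gromov, $\Vol(B_i)\geq cD^2$. We claim that there are subsets $B_i'\subset B_i$, of at least half the volume, on which $|y|\geq c(|y_0|+M)$. If $|y_0|>2M$, take $B_i'=B_i$. If $|y_0|\leq2M$, the preimage of $\{|y|<\tau M\}$ has volume at most $C\tau^{2\kappa}D^2$, and we remove it for a small fixed $\tau$.

A fibre meeting $B_i'$ lies in $B(x_1,3D)$. So on the whole of such a fibre,
\[
J\leq Ca(|y|)M^2/D^2\leq C\mathcal A(M)/D^2\leq C.
\]
Lemma \ref{vertical} now gives $\int_{B_i'}|u|\,g^n\leq C\mathcal A(M)\leq C\Vol(B_i')$. Hence each $B_i'$ contains a point where $|u|\leq C$. By (\ref{gap}), $D\leq C$.
\end{proof}

\begin{rmk}
If $S_\infty$ is empty, Lemma \ref{balls} now gives $\Vol B(x,1)\geq c$ for all $x\in X$. The local non-collapsing estimate of \cite{Licollapsing,Li} thus extends to all such fibrations.
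\end{rmk}

\subsection{The lower bound over a curve}

\begin{proof}[Proof of the lower bound in Theorem \ref{curvethm}]
Write $\Lambda(y)=|\log(t+\varrho_\infty(y))|$, and put $\Lambda=\Lambda(y_0)$ and $R=\Lambda^{1/2}$. We first check that
\begin{equation}\label{slow}
\Lambda(y)\leq C\Lambda\qquad\text{for }y\in\pi(B(x,ct^{-1/4})).
\end{equation}
If $\varrho_\infty(y_0)\leq t^{1/4}$, this holds because $\Lambda\geq c|\log t|$. Otherwise, (\ref{basic}) gives $\varrho_\infty(y)\geq\varrho_\infty(y_0)/2$. Since also $\Lambda(y)\leq|\log t|$ everywhere, the upper bound just proved verifies the hypothesis of Lemma \ref{balls}. So $\mathcal A(M(R))\leq CV(R)$.

Put $s_j=16^{-j}R$, and suppose that $D(y_0)\leq s_L$, where $L$ is a positive multiple of $4$. We must show that $L\leq C$.

\emph{Step 1: many scales are good.} By Bishop-Gromov,
\[
n\mathcal A(M(s_L))\geq V(s_L)\geq16^{-2nL}V(R)\geq c\,16^{-2nL}\mathcal A(M(R)).
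\]
By (\ref{area}), it follows that $\log(M(s_0)/M(s_L))\leq C_2L$ for a uniform $C_2$. Call $s=s_j$ \emph{good} if $L/2<j\leq L$ and $M(16s)\leq e^{4C_2}M(s)$. There are at least $L/4$ good scales.

\emph{Step 2: a good ball is largely filled by whole fibres.} Let $s$ be good. The function $v=\log M(16s)-\log|\zeta|$ is nonnegative and superharmonic on $B(x,16s)$, so $\fint_{B(x,4s)}v\leq C$ by (\ref{WH}). Suppose $d_g(x,x')=3s$. Since $D(y_0)\leq s$, the ball $B(x',s)$ misses $X_{y_0}$, so $v$ is harmonic on it. By (\ref{MV}) and Bishop-Gromov, $v(x')\leq C$.

Thus $|\zeta|\geq c_1M(s)$ on the sphere of radius $3s$ about $x$, for a uniform $c_1\in(0,1)$. The set $U_s=\pi^{-1}\{|\zeta|<c_1M(s)\}$ contains $x$, and is connected because the fibres are. Using also (\ref{area}), we conclude that
\begin{equation}\label{filled}
U_s\subset B(x,3s),\qquad\Vol(U_s)\geq c\,\mathcal A(M(16s))\geq cV(4s).
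\end{equation}
Next, (\ref{fibreint}) and (\ref{grad}) give
\[
cM(s)^2\leq\int_{U_s}|\nabla\zeta|^2g^n\leq CM(s)^2s^{-2}V(3s).
\]
So $cs^2\leq V(3s)\leq Cs^{2n}$. As $n\geq2$, every good scale has $s\geq c$ and $V(3s)\geq c$. Since $V(3s)\leq C\mathcal A(M(s))\leq Ct^{-1}M(s)^\kappa$, we also get
\begin{equation}\label{Mlower}
M(s)\geq c\,t^{1/\kappa}.
\end{equation}
The inequality $c\leq s\leq16^{-L/2}\Lambda^{1/2}$ bounds $L$ in terms of $\Lambda$. We may therefore assume that $\Lambda$ is large. Then the centre of the disc lies in $S_\infty$, so $\ell\geq1$. Also $|y_0|$ is small, and $\Lambda\asymp|\log(t+|y_0|)|$.

\emph{Step 3: a function that varies along every nearby fibre.} Choose a rational function $F$ on $X$ that equals $z_1$ times a unit in the chart of (\ref{chart}). Fix a small $\epsilon>0$. For small $y$, the part of $X_y$ in this chart covers the whole range $|y|^{2\epsilon}<|z_j|<|y|^{\epsilon}$, $1\leq j\leq\ell$. By (\ref{chart}), the distribution of $\log|z_1|/\log|y|$ under $\mu_y$ dominates a fixed multiple of Lebesgue measure on $(\epsilon,2\epsilon)$. Hence
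\[
\int_{X_y}\big|\log|F|-b\big|\,d\mu_y\geq c\,\big|\log|y|\big|\qquad\text{for all }b\in\mathbb R.
\]
On $B(x,R)$ we have $|y|\leq|y_0|+Ct^{1/2}R$, so $|\log|y||\geq c\Lambda$. Thus at every good scale,
\begin{equation}\label{spread}
\fint_{U_s}\big|\log|F|-b\big|\geq c\Lambda\qquad\text{for all }b\in\mathbb R.
\end{equation}

\emph{Step 4: this function is nearly constant at some good scale.} Write $F=F_1/F_0$, where $F_0,F_1$ are sections of a power of $\mathcal O_X(1)$ with Fubini-Study norms at most $1$. Let $w$ be the function of Proposition \ref{comparison} near $X_0$. For a small fixed $\beta>0$, the functions $w_i=w+\beta\log|F_i|$ satisfy $\Delta w_i\geq-n$, and $w_1-w_0=\beta\log|F|$. Put $m_i(r)=\sup_{B(x,r)}w_i$. By Proposition \ref{comparison} and (\ref{slow}), $m_i(R)\leq C\Lambda$.

Restricting $F_i$ to a general holomorphic disc through a point of $X_0$ shows that $\max_{X_y}|F_i|\geq c|y|^A$ for small $y$. If $s$ is good, then by (\ref{Mlower}) the set $U_s$ contains a fibre with $|y|\geq|y_0|+ct^{1/\kappa}$. Since $w\geq0$, we get $m_i(s)\geq-C\Lambda$.

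The functions $m_i$ are nondecreasing, so the increments $m_i(16s)-m_i(s)$ over all good scales sum to at most $C\Lambda$. At some good scale $s$, the increments for $i=0$ and $i=1$ are therefore both at most $C\Lambda/L$. As $s^2\leq16^{-L}\Lambda$, the inequality (\ref{WH}) gives
\[
\fint_{B(x,4s)}\big|m_i(16s)-w_i\big|\leq C(\Lambda/L+s^2)\leq C\Lambda/L,\qquad i=0,1.
\]
Take $b=\beta^{-1}(m_1(16s)-m_0(16s))$. By (\ref{filled}),
\[
\fint_{U_s}\big|\log|F|-b\big|\leq C\Lambda/L.
\]
Comparing this with (\ref{spread}) gives $L\leq C$.
\end{proof}

\end{document}
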